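\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oram}{\widetilde{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\opt}{\operatorname{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{innerthm}{Theorem}
\newenvironment{namedthm}[1]{\renewcommand{\theinnerthm}{#1}\begin{innerthm}}{\end{innerthm}}

\title{Restricted online Ramsey numbers of tilings are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

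\begin{document}
\maketitle

\begin{abstract}
In the restricted online Ramsey game, Builder uncovers the edges of a hidden $t$-coloring of $K_n$ one at a time until she finds a monochromatic copy of a target $H$.
The game is hardest when $n$ is exactly the Ramsey number of $H$, and Briggs and Cox showed that $O_t(n)$ queries suffice even then if $H$ is a matching.
We prove a linear bound for every graph or uniform hypergraph $H$ whose components have bounded size, with any fixed number of colors.
This covers clique tilings and the hypergraph matchings of the Alon--Frankl--Lov\'asz theorem, and the proof needs no knowledge of the Ramsey number.
With one vertex fewer, Builder must query a positive proportion of all edges.
We also answer a question of Briggs and Cox by showing that the largest monochromatic tree guaranteed in a $t$-coloring of $K_n$ can be found with fewer than $tn$ queries.
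\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph, where $k\geq2$, and $K_n^{(k)}$ is the complete $k$-graph on $n$ vertices.
Given families $\mc G_1,\dots,\mc G_t$ of $k$-graphs, write $R(\mc G_1,\dots,\mc G_t)$ for their \emph{Ramsey number}: the smallest $n$ for which, however the edges of $K_n^{(k)}$ are colored from $[t]$, some color $i$ contains a member of $\mc G_i$.
We write $R_t(\mc G)$ when the families coincide, and we omit the braces around a family with one member.

The \emph{restricted online Ramsey game} measures how much of a coloring must be inspected in order to find what Ramsey's theorem promises.
It is played on $K_n^{(k)}$, where $n\geq R(\mc G_1,\dots,\mc G_t)$.
On each turn Builder \emph{queries} an edge and Painter announces its color, after which the edge is \emph{exposed}.
Builder has won when the exposed edges of some color $i$ contain a member of $\mc G_i$, and $\oram(\mc G_1,\dots,\mc G_t;n)$ is the number of queries she needs against Painter's best play.
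With unlimited vertices, this is the online Ramsey game of Beck~\cite{Beck} and of Kurek and Ruci\'nski~\cite{KR}.
The restricted version goes back to Conlon, Fox, Grinshpun and He~\cite{CFGH}.

Extra vertices can only help Builder, so the hardest board has exactly $N=R(\mc G_1,\dots,\mc G_t)$ vertices.
If the targets have no isolated vertices, then
\begin{equation}\label{eq:easy}
    \frac Nk\leq\oram(\mc G_1,\dots,\mc G_t;N)\leq\binom Nk,
\end{equation}
since Painter can copy a target-free coloring of $K_{N-1}^{(k)}$ until Builder has touched every vertex.
Briggs and Cox~\cite{BC} raised the problem of where in this range the truth lies.
For cliques, Gonzalez, He and Zheng~\cite{GHZ} showed that Builder can leave $\Omega(N\log N)$ edges unexposed.
At the other extreme, Briggs and Cox found a strategy with $O(N\log t)$ queries for matchings in graphs, and linear strategies for the family of all trees in two and three colors, the former due to Micek and Pegden.
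Dvo\v r\'ak~\cite{Dvorak} proved that their bound for matchings is exact for two colors.
Each of these linear strategies amounts to an efficient proof of a known formula for the Ramsey number.
\medskip

We show that linearity is a general phenomenon which does not depend on having such a formula.
Let $mF$ denote the union of $m$ vertex-disjoint copies of $F$, called an \emph{$F$-tiling}, and let $\mc T_m$ be the family of trees on $m$ vertices.
Three classical results set the scene.

\begin{theorem}[Burr, Erd\H os and Spencer~\cite{BES}]\label{thm:bes}
    If $F$ is a graph without isolated vertices, then $R_2(mF)=(2|V(F)|-\alpha(F))m+O_F(1)$.
    Moreover, $R_2(mK_3)=5m$ for $m\geq2$.
\end{theorem}

\begin{theorem}[Alon, Frankl and Lov\'asz~\cite{AFL}]\label{thm:afl}
    $R_t(mK_k^{(k)})=km+(t-1)(m-1)$.
\end{theorem}

\begin{theorem}[Gy\'arf\'as~\cite{Gy}]\label{thm:gy}
    For $t\geq2$, every $t$-coloring of $E(K_n)$ has a monochromatic tree on at least $n/(t-1)$ vertices.
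\end{theorem}

Buci\'c and Sudakov~\cite{BS} sharpened Theorem~\ref{thm:bes} for two colors.
For more colors, Freschi, Martin and Treglown~\cite{FMT} determined $R_t(mF)$ up to an additive constant when $t=3$ or $\chi(F)\geq t$, and Liu, Turevskii, Wang and Yan~\cite{LTWY} reduced its asymptotics to finitely many linear programs.
Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} proved an approximate form of Theorem~\ref{thm:afl} in random hypergraphs of large constant average degree; see also Keevash and Michaeli~\cite{KM1,KM2}.
A sparse host of this kind gives Builder a linear strategy if she has $\varepsilon N$ vertices to spare.
Our main result needs no spare vertices.

\begin{namedthm}{\ref*{thm:bes}$'$}\label{thm:main}
    For all $k,t,c\geq2$ there is a constant $C$ with the following property.
    Let $H_1,\dots,H_t$ be nonempty $k$-graphs without isolated vertices, in which every component has at most $c$ vertices.
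    If $N=R(H_1,\dots,H_t)$, then
    \[
        \oram(H_1,\dots,H_t;N)\leq CN.
    \]
\end{namedthm}

By \eqref{eq:easy}, this determines the order of magnitude of the restricted online Ramsey number for all such targets.
It applies to $F$-tilings for every fixed graph or hypergraph $F$, and also when the components are of different shapes or the $H_i$ are of very different sizes.
One special case is a version of Theorem~\ref{thm:afl}, whose original proof is topological, in which Builder sees only $O(n)$ of the $\binom nk$ edges.

\begin{namedthm}{\ref*{thm:afl}$'$}\label{thm:aflq}
    If $n=km+(t-1)(m-1)$, then $\oram_t(mK_k^{(k)};n)=O_{k,t}(n)$.
\end{namedthm}

The constant in Theorem~\ref{thm:main} comes from a compactness argument, and we obtain no explicit value for it.
In particular, we do not improve the bound of~\cite{BC} for matchings in graphs.

For trees, Briggs and Cox asked how many queries are needed to find the tree in Theorem~\ref{thm:gy}, and suspected that the answer is $O_t(n)$.
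This has a short proof.

\begin{namedthm}{\ref*{thm:gy}$'$}\label{thm:tree}
    If $t,m\geq2$ and $n\geq R_t(\mc T_m)$, then $\oram_t(\mc T_m;n)\leq t(n-2)+1$.
\end{namedthm}

For $t=2$ this recovers the sharp bound $2n-3$ of Micek and Pegden, and for $t=3$ it lowers the bound of~\cite{BC} from $5n-5$ to $3n-5$.
\medskip

The linear behavior in Theorem~\ref{thm:main} begins abruptly at the Ramsey number.
To say this precisely, we use two games from~\cite{BC} that make sense on smaller boards.
\medskip

\noindent\textbf{The locating game.}
Builder must either expose a monochromatic copy of $H$, or expose enough edges that no completion of the coloring contains one.
The number of queries she needs is again written $\oram_t(H;n)$.
\medskip

\noindent\textbf{The cornering game.}
Painter promises that the coloring contains a monochromatic copy of $H$.
Builder must name a color that contains $H$ in every completion keeping this promise.
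The number of queries she needs is written $\oram'_t(H;n)$.
\medskip

For matchings in graphs, the following was proved in~\cite{BC}.

\begin{namedthm}{\ref*{thm:bes}$''$}\label{thm:below}
    Fix $k,t,c\geq2$.
    Let $H$ be a $k$-graph without isolated vertices in which every component has at most $c$ vertices, and let $n=R_t(H)-1$.
    Then $\oram_t(H;n)$ and $\oram'_t(H;n)$ are both $\Omega(n^k)$ as $n\to\infty$.
\end{namedthm}

Section~\ref{sec:tilings} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:below}, with Builder's strategy first and Painter's second.
Theorem~\ref{thm:tree} is proved in Section~\ref{sec:trees}.
In Section~\ref{sec:remarks} we show that Builder's adaptivity is essential and that Theorem~\ref{thm:main} fails for stars, and we pose some questions.

\section{Monochromatic tilings}\label{sec:tilings}

\paragraph{Builder's strategy.}
Builder keeps the board partitioned into small exposed pieces, and repeatedly exposes a sample of these pieces in the hope of rearranging them to her advantage.
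Small pieces that are useful in several colors appear in~\cite{BES} and in the good forests of~\cite{BC}.
The difficulty is that a gain in one color may cost her in another, while merging pieces to avoid such losses makes them grow.
We handle this with nested partitions, one for each color, optimized lexicographically.
If Builder gets stuck, we turn her last sample into a target-free coloring on exactly the same number of vertices.
This coloring is mostly a blow-up of a bounded pattern; an asymptotic reduction to such blow-ups appears in~\cite{LTWY}.

It is convenient to prove a more general statement.
Fix $k,t\geq2$, positive integers $s$ and $c$, and a finite set $\Lambda$.
A \emph{structure} is a set in which every element has a label from $\Lambda$ and every $k$-subset has a color from $[t]$.
Isomorphisms must preserve both.
For each $i\in[s]$, fix a family $\mc F_i$ of nonempty structures with at most $c$ elements.
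A subset of a structure is an \emph{$i$-tile} if it is isomorphic to a member of $\mc F_i$, and $\nu_i(Y)$ is the largest number of disjoint $i$-tiles in a finite set $Y$.
Note that $\nu_i(Y\cup Y')\geq\nu_i(Y)+\nu_i(Y')$ when $Y$ and $Y'$ are disjoint.
We call a set \emph{exposed} if all of its $k$-subsets are.

\begin{theorem}\label{thm:packing}
    There is a constant $C=C(k,t,s,c,|\Lambda|)$ with the following property.
    Let $V$ be a finite labeled set and let $m_1,\dots,m_s$ be positive integers.
    Suppose that every $t$-coloring of $\binom Vk$ satisfies $\nu_i(V)\geq m_i$ for some $i$.
    Then Builder, who knows the labels, can expose $m_i$ disjoint $i$-tiles for some $i$ using at most $C|V|$ queries.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:packing}]
    Give the $N$ vertices of the board the label $0$.
    For each $i\in[t]$ and each component of $H_i$, add one new element, a \emph{token}, with label $(i,F)$, where $F$ is the isomorphism class of that component.
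    The number of possible labels depends only on $k,t,c$.
    An $i$-tile consists of a token labeled $(i,F)$ together with $|V(F)|$ vertices that span a copy of $F$ in color $i$.
    Let $m_i$ be the number of components of $H_i$.

    Any $m_i$ disjoint $i$-tiles use all the tokens of $H_i$, so such tiles exist precisely when color $i$ contains $H_i$.
    Thus Theorem~\ref{thm:packing} applies, with $s=t$ and with $c+1$ in place of $c$.
    Builder answers queries involving a token herself, with color $1$.
    Finally, $m_i\leq|V(H_i)|\leq N$, so $|V|\leq(t+1)N$.
\end{proof}

To prove Theorem~\ref{thm:packing} we use standard facts about linear programming~\cite{Sch} and the following two results.

\begin{theorem}[B\'ar\'any~\cite{Bar}]\label{thm:barany}
    Let $P_1,\dots,P_d\subseteq\R^d$ be nonempty, and suppose that $\xi$ is a nonnegative combination of vectors in $P_u$ for each $u\in[d]$.
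    Then $\xi$ is a nonnegative combination of some $p_1\in P_1,\dots,p_d\in P_d$.
\end{theorem}

The case $P_1=\dots=P_d$ is Carath\'eodory's theorem.

\begin{theorem}[Product Ramsey theorem, see~\cite{GRS}]\label{thm:product}
    Fix $t,b$ and $k_1,\dots,k_r\geq0$.
    If the sets $E_1,\dots,E_r$ are large enough, then every $t$-coloring of $\prod_u\binom{E_u}{k_u}$ is constant on $\prod_u\binom{E'_u}{k_u}$ for some $b$-element subsets $E'_u\subseteq E_u$.
\end{theorem}

Write $\N=\{0,1,2,\dots\}$, let $\one_A$ be the indicator vector of $A$, and compare vectors coordinatewise.
Set $d=|\Lambda|+s$.
We first specify how large Builder's pieces may be.
Given $K\geq1$, consider a set $U$ of at most $d^2K$ elements, a partition $\mc A$ of $U$, and a set $S\subseteq\N^U$ of vectors with coordinate sums between $1$ and $c$.
The cone
\begin{equation}\label{eq:cone}
    \Bigl\{(e,g)\in\R_{\geq0}^{S}\times\R_{\geq0}^{\mc A}:\ \sum_{\sigma\in S}e_\sigma\sigma\leq\sum_{A\in\mc A}g_A\one_A\Bigr\}
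\end{equation}
is rational and polyhedral, so it is generated by finitely many integer vectors.
Up to renaming there are finitely many such cones.
Hence there is an integer $\kappa(K)\geq K$ such that each of them is generated by integer vectors with $\sum_Ag_A|A|\leq\kappa(K)$.

\begin{defn}\label{def:tower}
    Let $0\leq q\leq s$ and $K_0\geq1$, and put $K_j=\kappa(K_{j-1})$ for $j\in[q]$.
    A \emph{tower} on a structure is a sequence of partitions $\mc P_0,\dots,\mc P_q$, each refining the next, in which the parts of $\mc P_j$ have at most $K_j$ elements.
    These parts are the \emph{$j$-blocks}, and the $q$-blocks are also called \emph{bricks}.
    The \emph{type} of a brick is its isomorphism class as a structure equipped with the partitions it inherits.

    For $i\in[s]$ and a finite union $Y$ of bricks, let $x_i(Y)$ be the sum of $\nu_i(B)$ over all $\min\{i,q\}$-blocks $B\subseteq Y$.
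    The tower is \emph{stable} if every such $Y$ satisfies the following.
    \begin{enumerate}
        \item[\textup{(S1)}] If $j\in[q]$ and $\mc R$ is a partition of $Y$ whose parts are unions of $(j-1)$-blocks and have at most $K_j$ elements, then $\sum_{B\in\mc R}\nu_j(B)\leq x_j(Y)$.
        \item[\textup{(S2)}] If $i>q$, then $\nu_i(Y)=x_i(Y)$.
    \end{enumerate}
\end{defn}

There are finitely many types, and $x_i(Y)$ depends only on the number of bricks of each type in $Y$.
In the application, the indices $i>q$ will be those in which Builder is within a constant of winning.
The next definition describes what she sees, in the limit, when she is stuck.

\begin{defn}\label{def:reservoir}
    Let $\Theta$ be a nonempty set of types, and fix a brick $B_\tau$ of each type $\tau\in\Theta$.
    Consider a countable structure $\Omega$ with a stable tower whose bricks are
    \begin{itemize}
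        \item finitely many exceptional bricks, with union $X$, and
        \item bricks $B_{u,\tau,h}$ for $u\in[d]$, $\tau\in\Theta$ and $h\geq1$, each identified with $B_\tau$ by an isomorphism respecting the partitions.
    \end{itemize}
    The element of $B_{u,\tau,h}$ corresponding to $p\in B_\tau$ has \emph{kind} $(u,\tau,p)$ and lies in \emph{layer} $u$.
    The \emph{profile} of a finite subset of $\Omega\setminus X$ is the vector counting its elements of each kind.
    Such a subset is \emph{separated} if it uses at most one kind from each layer.
    We call $\Omega$ a \emph{reservoir} if separated $k$-sets with the same profile have the same color.
\end{defn}

Ramsey's theorem cannot deliver this last property for all $k$-sets, since the color of a pair may depend on which of its two bricks comes first.
This is the reason for having several layers.

The key lemma says that a reservoir contains colorings that are no better for Builder than what she already holds.

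\begin{lemma}\label{lem:key}
    Let $\Omega$ be a reservoir, and let $\ba=\ba(\ell)\in\N^\Theta$ be a sequence of vectors whose coordinates all tend to infinity.
    Let $Y_\ba$ be the union of $X$ and $a_\tau$ further bricks of each type $\tau\in\Theta$.
    Then, along a subsequence, there is a set $M\subseteq\Omega$ with the same number of elements of each label as $Y_\ba$ such that
    \[
        \nu_i(M)\leq x_i(Y_\ba)\quad\text{for }i>q,\qquad\qquad\nu_j(M)\leq x_j(Y_\ba)+O(1)\quad\text{for }j\in[q].
    \]
\end{lemma}

\begin{proof}
Let $Q$ be the set of kinds.
We regard $Q$ as a disjoint union of bricks, one copy of each $B_\tau$ for each layer.
Thus $Q$ has $j$-blocks, each block $B$ of $Q$ has infinitely many copies in $\Omega$, and $\nu_i(B)$ makes sense.
A \emph{$b$-fold copy of $Q$} is a subset of $\Omega$ consisting of $b$ copies of each brick of $Q$.

Let $S_i\subseteq\N^Q$ be the set of profiles of separated $i$-tiles.
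Since $\Omega$ is a reservoir, \emph{every} set with profile in $S_i$ is an $i$-tile.
Consequently,
\begin{equation}\label{eq:realize}
    \text{if the profile of $Y$ is at least a sum of $r$ vectors from $S_i$, then $\nu_i(Y)\geq r$.}
\end{equation}
An \emph{$i$-cover} of $U\subseteq Q$ is a vector $w\in\R_{\geq0}^U$ with $w\cdot\sigma\geq1$ for all $\sigma\in S_i$ supported on $U$.
We write $w(A)=\sum_{p\in A}w_p$.
If $M'$ is separated and its profile $\bz$ is supported on $U$, then for any such $w$ and any finite $X'\subseteq\Omega$,
\begin{equation}\label{eq:cover}
    \nu_i(X'\cup M')\leq|X'|+w\cdot\bz,
\end{equation}
because at most $|X'|$ disjoint tiles meet $X'$, and every other tile has weight at least $1$.

The first claim gives a version of \eqref{eq:cover} with no error term when $i>q$.

\begin{claim}\label{cl:close}
    For each $i>q$ there are a positive integer $D_i$ and a nonempty finite set $W_i$ of rational $i$-covers of $Q$ with the following properties.
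    \begin{enumerate}
        \item[\textup{(a)}] $w(B)=\nu_i(B)$ for every $w\in W_i$ and every brick $B$ of $Q$.
        \item[\textup{(b)}] If $X'$ is a finite union of bricks, and $M'$ is a separated set disjoint from $X'$ whose profile $\bz$ is divisible by $D_i$, then
        \[
            \nu_i(X'\cup M')\leq x_i(X')+\max_{w\in W_i}w\cdot\bz.
        \]
    \end{enumerate}
\end{claim}

\begin{proof}
    For $\bv\in\R_{\geq0}^Q$, let $\opt(\bv)$ be the value of the linear program
    \[
        \text{maximize}\quad\sum_B\nu_i(B)e_B+\sum_{\sigma\in S_i}e_\sigma\qquad\text{subject to}\quad\sum_Be_B\one_B+\sum_{\sigma\in S_i}e_\sigma\sigma\leq\bv,\quad e\geq0,
    \]
    where $B$ ranges over the bricks of $Q$.
    Let $D_i$ be a positive common multiple of the nonzero minors of the constraint matrix.
    By Cramer's rule, there is an integral optimal solution whenever $\bv$ is divisible by $D_i$.

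    Let $M'$ and $\bz$ be as in (b), let $b$ be a multiple of $D_i$, and let $Y\supseteq M'$ be a $b$-fold copy of $Q$.
    We first show that
    \begin{equation}\label{eq:complement}
        \nu_i(Y\setminus M')\geq\opt(b\one-\bz).
    \end{equation}
    Take an integral optimal solution $e$.
    For each brick $B$ of $Q$, the set $M'$ uses at most one kind in $B$, so there is $p\in B$ such that $M'$ meets exactly $z_p$ copies of $B$.
    The constraint at $p$ gives $e_B\leq b-z_p$.
    We may therefore set aside $e_B$ copies of $B$ in $Y$ that avoid $M'$, and pack $\nu_i(B)$ tiles in each.
    What remains of $Y\setminus M'$ has profile at least $\sum_\sigma e_\sigma\sigma$, so \eqref{eq:complement} follows from \eqref{eq:realize}.

    Put $\beta=\sum_B\nu_i(B)$.
    Taking $M'=\varnothing$ in \eqref{eq:complement} and using (S2) gives $\opt(\one)\leq\beta$, and equality holds since we may set every $e_B=1$.
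    By duality, $\opt(\bv)$ is the minimum of $w\cdot\bv$ over the vertices $w$ of the polyhedron of $i$-covers of $Q$ satisfying $w(B)\geq\nu_i(B)$ for all $B$.
    Let $W_i$ consist of the vertices with $w\cdot\one=\beta$.
    This set is nonempty and satisfies (a).

    Each of the finitely many other vertices has $w\cdot\one>\beta$.
    So for all large $b$,
    \[
        \opt(b\one-\bz)=b\beta-\max_{w\in W_i}w\cdot\bz.
    \]
    Choose such a multiple $b$ of $D_i$, and choose $Y$ disjoint from $X'$.
    By (S2),
    \[
        \nu_i(X'\cup M')+\nu_i(Y\setminus M')\leq\nu_i(X'\cup Y)=x_i(X')+b\beta,
    \]
    and (b) follows from \eqref{eq:complement}.
\end{proof}

For $j\leq q$, stability excludes only small improvements, and so we obtain covers only of small parts of $Q$.
However, these covers all agree with a single weighting.

\begin{claim}\label{cl:far}
    For each $j\in[q]$ there are weights $y_j(A)\geq0$ on the $(j-1)$-blocks $A$ of $Q$, extended additively to unions of such blocks, with the following properties.
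    \begin{enumerate}
        \item[\textup{(a)}] $y_j(B)=\nu_j(B)$ for every $j$-block $B$ of $Q$.
        \item[\textup{(b)}] If $\mc A$ is a set of at most $d^2$ of the $(j-1)$-blocks of $Q$, then $\bigcup\mc A$ has a $j$-cover $w$ with $w(A)=y_j(A)$ for all $A\in\mc A$.
    \end{enumerate}
\end{claim}

\begin{proof}
    Let $A$ and $B$ range over the $(j-1)$-blocks and the $j$-blocks of $Q$, respectively, and let $B(A)$ be the $j$-block containing $A$.
    A \emph{bundle} is a nonzero vector $g=(g_A)$ of nonnegative integers with $\sum_Ag_A|A|\leq K_j$.
    Let $\mu(g)$ be the largest number of vectors from $S_j$, with repetition allowed, whose sum is at most $\sum_Ag_A\one_A$.
    Consider the linear program
    \[
        \text{maximize}\quad\sum_B\nu_j(B)e_B+\sum_g\mu(g)e_g\qquad\text{subject to}\quad e_{B(A)}+\sum_gg_Ae_g\leq1\ \text{ for all }A,\quad e\geq0.
    \]
    Its value is at least $\sum_B\nu_j(B)$.
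    If it were larger, multiply a rational optimal solution by a positive integer $b$ to obtain an integer vector $e$, and partition a $b$-fold copy $Y$ of $Q$ as follows.
    Keep $e_B$ copies of each $B$ as parts.
    From the remaining $(j-1)$-blocks form, for each bundle $g$, exactly $e_g$ parts that each consist of $g_A$ copies of every $A$.
    Make each unused $(j-1)$-block a part by itself.
    By \eqref{eq:realize}, the sum of $\nu_j$ over the parts exceeds $b\sum_B\nu_j(B)=x_j(Y)$, contrary to (S1).

    Now let $y_j$ be an optimal dual solution.
    It has total weight $\sum_B\nu_j(B)$ and satisfies $y_j(B)\geq\nu_j(B)$ for all $B$, which proves (a).
    It also satisfies
    \begin{equation}\label{eq:bundle}
        \sum_Ag_Ay_j(A)\geq\mu(g)\qquad\text{for every bundle }g.
    \end{equation}

    For (b), it suffices to find a $j$-cover of $U=\bigcup\mc A$ with $w(A)\leq y_j(A)$ for all $A\in\mc A$, since we may then increase its entries.
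    Suppose that there is none, and let $S$ consist of the vectors in $S_j$ supported on $U$.
    By Farkas' lemma, the cone \eqref{eq:cone} contains a point $(e,g)$ with
    \[
        \sum_{\sigma\in S}e_\sigma>\sum_{A\in\mc A}g_Ay_j(A).
    \]
    The same strict inequality holds for some generator of the cone.
    As $|U|\leq d^2K_{j-1}$, we may thus take $(e,g)$ to be integral with $\sum_Ag_A|A|\leq\kappa(K_{j-1})=K_j$.
    Then $g$ is a bundle with $\mu(g)\geq\sum_\sigma e_\sigma$, contradicting \eqref{eq:bundle}.
\end{proof}

For $i>q$, let $w_i$ be the average of the vectors in $W_i$.
Define a linear map $\xi\colon\R^\Theta\to\R^\Lambda\times\R^s=\R^d$ by
\[
    \xi_\lambda(\ba)=\sum_\tau a_\tau\,\bigl|\{p\in B_\tau:p\text{ has label }\lambda\}\bigr|,\qquad\qquad\xi_i(\ba)=\sum_\tau a_\tau\,x_i(B_\tau).
\]
Thus $\xi(\ba)$ records the label counts and the values $x_i$ of $Y_\ba\setminus X$.
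For $\bz\in\R^Q$, let $\bz[\lambda]$ be the sum of the $z_p$ over the kinds $p$ with label $\lambda$.
We next find a fractional version of the set $M$.

\begin{claim}\label{cl:descent}
    For each large $\ell$ there is a vector $\bz\in\R_{\geq0}^Q$ whose support has at most one kind from each layer, and for each $j\in[q]$ a $j$-cover $w_j$ of this support with entries bounded independently of $\ell$, such that
    \[
        \bz[\lambda]=\xi_\lambda(\ba)\quad\text{for all }\lambda\in\Lambda,\qquad\qquad w_i\cdot\bz=\xi_i(\ba)\quad\text{for all }i\in[s].
    \]
\end{claim}

\begin{proof}
    We descend the tower.
    For $j=q,q-1,\dots,0$ we construct a set $\mc A_j$ of $j$-blocks of $Q$ such that, for every $i>j$, an $i$-cover $w_i$ of $\bigcup\mc A_j$ has been chosen.
    For a block $A\subseteq\bigcup\mc A_j$, let $\Phi_j(A)\in\R^d$ list the label counts of $A$ followed by
    \[
        y_1(A),\dots,y_j(A),\ w_{j+1}(A),\dots,w_s(A).
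    \]
    When $j\geq1$, this is defined on $(j-1)$-blocks and is additive.
    When $j=0$, it is defined on single kinds and is additive.
    We maintain the following property: for each layer, $\xi(\ba)$ is a nonnegative combination of the vectors $\Phi_j(A)$, where $A$ ranges over the members of $\mc A_j$ in that layer.

    Let $\mc A_q$ consist of all bricks of $Q$.
    The property holds with coefficients $a_\tau$, by Claims~\ref{cl:close}(a) and~\ref{cl:far}(a).

    Given $\mc A_j$ with $j\geq1$, split its members into $(j-1)$-blocks.
    By Carath\'eodory's theorem, in each layer we can select at most $d$ of these blocks so that $\xi(\ba)$ is still a nonnegative combination of their vectors $\Phi_j(A)$.
    Let $\mc A_{j-1}$ consist of the selected blocks, of which there are at most $d^2$.
    Claim~\ref{cl:far}(b) supplies a $j$-cover $w_j$ of $\bigcup\mc A_{j-1}$ with $w_j(A)=y_j(A)$ for all $A\in\mc A_{j-1}$.
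    Its entries are bounded, and $\Phi_{j-1}=\Phi_j$ on $\mc A_{j-1}$, so the property persists.

    Finally, let $P_u$ be the set of vectors $\Phi_0(\{p\})$ for the kinds $p\in\bigcup\mc A_0$ in layer $u$.
    Then $\xi(\ba)\neq0$ is a nonnegative combination of vectors in $P_u$ for each $u\in[d]$.
    Theorem~\ref{thm:barany} selects one kind from each layer, and the resulting coefficients form $\bz$.
\end{proof}

It remains to round $\bz$.
Pass to a subsequence along which each $z_p$, and each of the quantities
\[
    w\cdot\bz-\xi_i(\ba)\qquad(i>q,\ w\in W_i),
\]
either is bounded or tends to $\pm\infty$.
For fixed $i>q$, the average of these quantities over $W_i$ is zero.
So either they are all bounded, in which case we call $i$ \emph{tight}, or one of them tends to $-\infty$.

Let $L\subseteq\R^\Theta\times\R^Q$ be the subspace of pairs $(\ba',\bz')$ such that
\begin{enumerate}
    \item[(L1)] $z'_p=0$ whenever $z_p$ is bounded;
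    \item[(L2)] $\bz'[\lambda]=\xi_\lambda(\ba')$ for all $\lambda\in\Lambda$;
    \item[(L3)] $w\cdot\bz'=\xi_i(\ba')$ for all tight $i$ and all $w\in W_i$.
\end{enumerate}
The pair $(\ba,\bz)$ satisfies these fixed equations up to bounded errors, so it lies at bounded distance from $L$.
Let $D=\prod_{i>q}D_i$.
Since the equations are rational, the points of $L$ whose coordinates are multiples of $D$ form a lattice spanning $L$.
Hence there is a constant $\Delta$ such that, for each $\ell$, some point $\eta(\ell)$ of this lattice is within distance $\Delta$ of $(\ba,\bz)$.
As every $a_\tau\to\infty$, we can fix $\ell_0$ such that the coordinates of $\eta(\ell_0)$ indexed by $\Theta$ are all at least $\Delta$.
Put
\[
    (\ba',\bz')=\eta(\ell)-\eta(\ell_0).
\]
This lattice point is at bounded distance from $(\ba,\bz)$, and $\ba'\leq\ba$.
By (L1), each coordinate of $\bz'$ is zero or tends to infinity.
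So for large $\ell$ we have $\bz'\geq0$, and the support of $\bz'$ lies in that of $\bz$.

Let $X'$ be the union of $X$ and $a_\tau-a'_\tau$ further bricks of each type $\tau$, so that $|X'|=O(1)$.
Let $M'$ be a set with profile $\bz'$ that is disjoint from $X'$, and note that $M'$ is separated.
We take $M=X'\cup M'$.
By (L2), it has the same label counts as $Y_\ba$.
There are three cases to check.
\begin{itemize}
    \item If $j\in[q]$, then \eqref{eq:cover} gives $\nu_j(M)\leq|X'|+w_j\cdot\bz'=\xi_j(\ba)+O(1)\leq x_j(Y_\ba)+O(1)$.
    \item If $i>q$ is not tight, choose $w\in W_i$ with $w\cdot\bz-\xi_i(\ba)\to-\infty$.
    For large $\ell$, \eqref{eq:cover} gives $\nu_i(M)\leq|X'|+w\cdot\bz'\leq\xi_i(\ba)\leq x_i(Y_\ba)$.
    \item If $i$ is tight, then Claim~\ref{cl:close}(b) and (L3) give $\nu_i(M)\leq x_i(X')+\xi_i(\ba')=x_i(Y_\ba)$.\qedhere
\end{itemize}
\end{proof}

Builder therefore aims for a tower that looks stable on a large sample of its bricks.
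The next lemma lets her achieve (S1) at linear cost.

\begin{lemma}\label{lem:stabilize}
    Fix $q$, $K_0$ and $\rho\geq1$, and let $\mc P_0$ be a partition of $V$ into exposed sets of at most $K_0$ elements.
    There is a procedure $\textproc{Stabilize}(\mc P_0,\rho)$ that returns a tower $\mc P_0,\dots,\mc P_q$ with exposed bricks and an exposed union $Z$ of bricks such that
    \begin{enumerate}
        \item for each type, $Z$ contains either $\rho$ bricks of that type or all of them, and
        \item \textup{(S1)} holds for every union of bricks $Y\subseteq Z$.
    \end{enumerate}
    It makes at most $C'|V|$ queries, where $C'$ depends only on $\rho$, $K_0$ and $k,t,s,c,|\Lambda|$.
\end{lemma}

\begin{proof}
The procedure is as follows.
\medskip

\begin{algorithmic}[1]
\Procedure{Stabilize}{$\mc P_0,\rho$}
    \State $\mc P_j\gets\mc P_0$ for all $j\in[q]$
    \Loop
        \State $Z\gets$ the union of $\rho$ bricks of each type, or all of them if there are fewer
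        \State \textbf{Query} all $k$-subsets of $Z$
        \If{(S1) fails for some union of bricks $Y\subseteq Z$, index $j$ and partition $\mc R$}
            \State replace the parts of each of $\mc P_j,\dots,\mc P_q$ inside $Y$ by the parts of $\mc R$\label{line:swap}
        \Else
            \State \Return $(\mc P_0,\dots,\mc P_q)$ and $Z$
        \EndIf
    \EndLoop
\EndProcedure
\end{algorithmic}
\medskip

Since $K_0\leq\dots\leq K_q$, the partitions always form a tower.
New bricks lie inside $Z$, so all bricks remain exposed.
The output has the required properties, and it remains to count queries.

Let $T$ be the number of possible types, and put $\zeta=\rho TK_q$, so that $|Z|\leq\zeta$.
Line~\ref{line:swap} leaves $x_1(V),\dots,x_{j-1}(V)$ unchanged, increases $x_j(V)$, and decreases each of $x_{j+1}(V),\dots,x_q(V)$ by at most $\zeta$.
Since $\zeta\sum_{i=j+1}^q(\zeta+1)^{q-i}=(\zeta+1)^{q-j}-1$, it increases
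\[
    \sum_{i=1}^q(\zeta+1)^{q-i}x_i(V)
\]
by at least $1$.
This sum lies between $0$ and $q(\zeta+1)^q|V|$.
So the loop runs at most $q(\zeta+1)^q|V|+1$ times, with at most $\zeta^k$ queries each time.
\end{proof}

Property (S2) will come from an extremal choice of the initial partition.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Up to isomorphism there are finitely many choices for $\mc F_1,\dots,\mc F_s$, so we may fix them.
Suppose that no constant works.
Then for every $\ell\geq1$ there are a set $V$ and integers $m_1,\dots,m_s$ satisfying the hypothesis, together with a strategy for Painter against which Builder cannot win in $\ell|V|$ queries.
Fix these strategies.
Builder wins by querying everything, so $|V|\to\infty$.
From now on all objects depend on $\ell$, asymptotic notation refers to $\ell\to\infty$, and we pass to subsequences freely.

Suppose that, for each $\ell$ in some subsequence, Builder makes $o(\ell|V|)$ queries against Painter's strategy and then chooses a partition $\mc P$ of $V$ into exposed sets, with sizes bounded independently of $\ell$.
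Define the \emph{deficits}
\[
    \delta_i(\mc P)=m_i-\sum_{B\in\mc P}\nu_i(B)\qquad(i\in[s]).
\]
They are positive for large $\ell$, since Builder has not won.
Call such a sequence of plays and partitions a \emph{position} if each deficit either is constant or tends to infinity.
This can always be arranged by passing to a further subsequence.
In particular positions exist, since Builder may make no queries and use the partition into singletons.

Choose a position with as many constant deficits as possible and, subject to that, with the smallest sum of constant deficits.
Let $\mc P_0$ be its partition and let $K_0$ bound the sizes of its parts.
Renumber the indices so that $\delta_i(\mc P_0)$ is constant exactly when $i>q$.

\begin{claim}\label{cl:extremal}
    Suppose that Builder makes $o(\ell|V|)$ further queries, and that $\mc P$ is a coarsening of $\mc P_0$ into exposed sets of bounded size.
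    Then $\delta_i(\mc P)=\delta_i(\mc P_0)$ for all $i>q$ and all large $\ell$, and $\delta_j(\mc P)\to\infty$ for all $j\in[q]$.
\end{claim}

\begin{proof}
    Coarsening cannot increase a deficit.
    So if either conclusion failed, some subsequence would be a position with more constant deficits, or with equally many and a smaller sum.
\end{proof}

Builder now runs $\textproc{Stabilize}(\mc P_0,\rho)$, where $\rho\to\infty$ so slowly that the constant $C'$ of Lemma~\ref{lem:stabilize} is $o(\ell)$.
Let $\mc P_0,\dots,\mc P_q$ and $Z$ be the output.
Applying Claim~\ref{cl:extremal} to $\mc P_q$ and to each $\mc P_j$, we see that for large $\ell$,
\begin{equation}\label{eq:deficits}
    x_i(V)<m_i\quad\text{for }i>q,\qquad\qquad m_j-x_j(V)\to\infty\quad\text{for }j\in[q].
\end{equation}

We next extract a reservoir from $Z$.
Pass to a subsequence along which the number $a_\tau$ of bricks of each type $\tau$ either is constant or tends to infinity.
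Let $\Theta$ be the set of types with $a_\tau\to\infty$, which is nonempty because $|V|\to\infty$.
Let $X$ be the union of all bricks of the other types.
For large $\ell$ we have $X\subseteq Z$, and the number of bricks in $Z$ of each type $\tau\in\Theta$ tends to infinity.
Identify these bricks with a fixed $B_\tau$, and divide them into $d$ groups, one for each layer, whose sizes tend to infinity.

Kinds, profiles and separated sets are now defined as in Definition~\ref{def:reservoir}.
A separated $k$-set with a given profile is specified by choosing a prescribed number of bricks from each group.
Apply Theorem~\ref{thm:product} once for each of the finitely many such profiles.
This thins the groups, with their sizes still tending to infinity, so that separated $k$-sets with the same profile have the same color.
Number the remaining bricks of type $\tau$ in layer $u$ as $B_{u,\tau,1},B_{u,\tau,2},\dots$.
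By a diagonal argument, we may pass to a subsequence along which, for every fixed $b$, the structure and tower induced on
\[
    X\cup\bigcup_{u\in[d]}\ \bigcup_{\tau\in\Theta}\ \bigcup_{h\leq b}B_{u,\tau,h}
\]
are eventually constant.
Let $\Omega$ be the limit.

Any finite union $Y$ of bricks of $\Omega$ appears as a union of bricks in $Z$ for all large $\ell$.
It therefore satisfies (S1), by Lemma~\ref{lem:stabilize}.
For (S2), let $\mc P$ be obtained from $\mc P_q$ by merging the bricks of this copy of $Y$ into one part.
This part is exposed and has bounded size.
For $i>q$, Claim~\ref{cl:extremal} applied to both $\mc P_q$ and $\mc P$ gives
\[
    \nu_i(Y)-x_i(Y)=\delta_i(\mc P_q)-\delta_i(\mc P)=0.
\]
Thus $\Omega$ is a reservoir.

Apply Lemma~\ref{lem:key} with $\ba=(a_\tau)_{\tau\in\Theta}$.
The set $Y_\ba$ has as many bricks of each type as $V$, so it has the same label counts and the same values $x_i$.
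By \eqref{eq:deficits}, for some large $\ell$ we obtain a structure $M$ with the same label counts as $V$ and with $\nu_i(M)<m_i$ for every $i\in[s]$.
A label-preserving bijection transfers the coloring of $M$ to $V$, contradicting the hypothesis of the theorem.
\end{proof}

\paragraph{Painter's strategy.}
Below the Ramsey number, Painter can follow a coloring with no monochromatic $H$ while keeping room for a copy of $H$ among the unexposed edges.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
    Suppose that $H$ has $v$ vertices and $m\geq v/c$ components.
    On a set of $(v-1)+(m-1)$ vertices, give color $2$ to the edges meeting a fixed set of $m-1$ vertices, and color $1$ to the rest.
    Color $1$ touches fewer than $v$ vertices, and color $2$ does not contain $m$ disjoint edges, so there is no monochromatic $H$.
    Hence $n\geq v+m-2\geq(1+1/c)v-2$.
    With $h=\lfloor n/(2c)\rfloor$, it follows that for large $n$,
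    \[
        n-v\geq\frac n{c+1}-2\geq h\geq c.
    \]

    Painter answers according to a coloring of $K_n^{(k)}$ with no monochromatic $H$.
    Suppose that fewer than $\binom hk/\binom ck=\Omega(n^k)$ edges have been exposed.
    By averaging, any $h$ vertices include $c$ vertices spanning no exposed edge.
    So we can embed $H$ in the unexposed edges, one component at a time.

    Builder has thus neither found a monochromatic $H$ nor ruled one out, and so has not won the locating game.
    In the cornering game, suppose that she names color $i$.
    Giving all unexposed edges some color $i'\neq i$ keeps Painter's promise and leaves no copy of $H$ in color $i$.
    So she has not won this game either.
\end{proof}

\section{Monochromatic trees}\label{sec:trees}

\paragraph{Builder's strategy.}
For trees, a target-free coloring can be read off directly from any state in which Builder is stuck.

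\begin{proof}[Proof of Theorem~\ref{thm:tree}]
    Until she has won, Builder queries a pair of vertices not joined by a monochromatic path of exposed edges.
    Such a pair always exists.
    Otherwise, give each unexposed pair the color of such a path.
    The resulting coloring of $K_n$ has the same monochromatic components as the exposed graph.
    Since $n\geq R_t(\mc T_m)$, one of them has at least $m$ vertices, and so Builder has already won.

    Under this strategy, the exposed edges of each color form a forest.
    Before the last query none of these forests is a spanning tree, because $m\leq n$.
    So at most $t(n-2)$ edges have been exposed at that point.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:packing} has other consequences.
Labels allow the board to be complete multipartite, and tiles need not be monochromatic.
For instance, the largest matching using at most $r$ of the $t$ colors that is guaranteed in $K_n^{(k)}$ can be found with $O_{k,t}(n)$ queries, by taking one family of tiles for each set of $r$ colors.

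On exactly $N$ vertices, Builder cannot in general rely on a sparse host chosen in advance.
For triangle tilings she could not omit even one edge, as the extremal coloring of~\cite{BES} shows.

\begin{proposition}
    Let $m\geq2$, so that $R_2(mK_3)=5m$.
    Every graph on $5m$ vertices other than $K_{5m}$ has a $2$-coloring with no monochromatic $mK_3$.
\end{proposition}

\begin{proof}
    Let $u,v$ be nonadjacent, and split the other vertices into sets $A$ and $B$ of sizes $3m-1$ and $2m-1$.
    Color an edge red if it lies inside $A$ or joins $\{u,v\}$ to $B$, and blue otherwise.
    Every red triangle lies in $A$, and every blue triangle has at least two vertices in $B$.
\end{proof}

Nor can the hypothesis on components in Theorem~\ref{thm:main} be replaced by a bound on average degree.
Recall that $R_2(K_{1,m})=2m-1$ for even $m$~\cite{BR}.

\begin{proposition}
    If $m\geq4$ is even, then $\oram_2(K_{1,m};2m-1)>\frac12\lfloor m/3\rfloor^2$.
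\end{proposition}

\begin{proof}
    Put $h=\lfloor m/3\rfloor$, and call a vertex \emph{heavy} once it meets $h$ exposed edges.
    During the first $h^2/2$ queries, at most $h$ vertices become heavy.
    When a vertex becomes heavy, Painter privately colors all its remaining edges so that it meets $m-1$ edges of each color.
    This is possible because at most $2h\leq m-1$ of its edges have been colored so far.
    Painter honors these choices and answers other queries arbitrarily.
    A vertex that is not heavy meets fewer than $h$ exposed edges, so no monochromatic $K_{1,m}$ is exposed.
\end{proof}

This leaves bounded maximum degree as the natural next case.

\begin{question}
    Fix $t$ and $\Delta$.
    If $H$ has maximum degree at most $\Delta$ and $N=R_t(H)$, must $\oram_t(H;N)$ be $o(N^2)$?
\end{question}

Our proof also uses that there are boundedly many targets, since their number enters the dimension $d$.

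\begin{question}
    Does Theorem~\ref{thm:main} remain true if each $H_i$ is replaced by an arbitrary family of $k$-graphs whose components have at most $c$ vertices?
\end{question}

Finally, it would be good to have an explicit constant, at least in the setting of Theorem~\ref{thm:aflq}.

\begin{question}
    If $n=km+(t-1)(m-1)$ and $m$ is large in terms of $k$ and $t$, is $\oram_t(mK_k^{(k)};n)/n$ bounded by a polynomial in $k$ and $t$?
\end{question}

\end{document}
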